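\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{df}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tn}{tn}

\begin{document}

\title{Circle patterns on singular surfaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schlenker determined which intersection angles and singular curvatures occur for hyperideal circle patterns on closed Euclidean or hyperbolic cone surfaces, and showed that these data determine the pattern. We give a short two-dimensional proof, in which the unknowns are the radii of the principal and dual circles. A single comparison principle gives both the uniqueness and the necessity of Schlenker's conditions. Existence follows from Brouwer's fixed point theorem.

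\begin{center}{\bf R\'esum\'e}\end{center}

Nous donnons une preuve \'el\'ementaire des th\'eor\`emes de Schlenker sur les motifs de cercles hyperid\'eaux des surfaces ferm\'ees \`a singularit\'es coniques. Elle repose sur un principe de comparaison pour les rayons des cercles et sur le th\'eor\`eme du point fixe de Brouwer.
\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Motivations}

\paragraph{Delaunay decompositions for disks.}
A finite family of disjoint disks on a surface, with cone points allowed at their centers, has a Delaunay decomposition. Each cell carries a circle orthogonal to the disks at its vertices, and these circles form a \emph{hyperideal circle pattern}. Schlenker \cite[Theorems 1.4 and 1.5]{Sch} proved that the surface and the pattern can be recovered from the combinatorics, the intersection angles and the singular curvatures, and he described the possible data by linear inequalities. Earlier theorems of this type concern ideal patterns \cite{Riv,BS} and hyperideal polyhedra \cite{BB}.

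\paragraph{The known proofs.}
The proof in \cite{Sch} is a deformation argument. It relies on the Bao--Bonahon theorem, the concavity of the volume of hyperideal polyhedra, and the hyperbolization of Haken orbifolds. Springborn \cite{Spr} treated Euclidean patterns by maximizing a volume, and obtained an existence criterion of a different form. Dimitrov \cite{Dim} reproved both of Schlenker's theorems without orbifolds, by combining the deformation method with a convex functional which is Legendre dual to the volume.

\paragraph{Radii as unknowns.}
The proof below uses plane trigonometry and Brouwer's fixed point theorem. It needs no polyhedra, no functional and no infinitesimal rigidity. The two geometries are treated together, and so are disks of zero and of positive radius.

The framework is Thurston's \cite[Chapter 13]{Thu}: glue triangles determined by radii, and study the angle sums and their limits when some radii tend to zero. We apply it to the principal and the dual circles together, as is done for primal--dual circle packings \cite{BrS,Moh}. The triangulation involved also appears in \cite[Section 6]{Sch} and in \cite{Dim}.

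The obstacle is that Thurston's argument needs the angles of each triangle to be monotone in the radii. Here this fails when an intersection angle $\theta$ is less than $\pi/2$. The closest earlier work is that of Zhou \cite{Zho}, on hyperbolic surfaces without cone points. He showed that a topological argument gives existence without monotonicity, and we borrow this idea in section 6. His uniqueness theorem, however, has a hypothesis which for our triangles reads $\theta\geq\pi/2$.

What we add is Lemma \ref{lm:convex} and Proposition \ref{pr:compare}. The angle equations force a convexity property, and a convex configuration can be compared with \emph{any} other one. The infinitesimal form of this monotonicity, namely the positivity of the Laplacian weights of a weighted Delaunay triangulation, is known \cite{Gli}.

\subsection{Definitions}

Throughout, $\Sigma$ is a closed connected orientable surface, and $\Gamma$ is the 1-skeleton of a cellular decomposition of $\Sigma$, with sets of vertices, edges and faces $V,E,F$. Loops and multiple edges are allowed, and incidences are counted with multiplicity. Every vertex has degree at least $3$. This holds for every incidence graph, and is tacitly assumed in \cite{Sch}. When two formulas are separated by ``resp.'', the first is Euclidean and the second hyperbolic.

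\paragraph{Hyperideal circle patterns.}
The \emph{intersection angle} of two circles is the angle between their radii at a common point. It tends to $\pi$ as the circles become externally tangent.

Give $\Sigma$ a Euclidean or hyperbolic cone metric, and mark finitely many points $c_f$, including all the singular ones. Let $D_f$ be disjoint embedded closed disks with centers $c_f$ and radii $r_f\geq0$. Their boundaries are the \emph{dual circles}. The \emph{power} of a path of length $s$ ending at $c_f$ is
\[
s^2-r_f^2\qquad(\text{resp. }\cosh s/\cosh r_f).
\]
Let $\Pi(q)$ be the least power of a path from $q$ to a marked point, and call a path realizing it a \emph{spoke} of $q$. Suppose that $\Pi(q)=\rho^2$ (resp.\ $\cosh\rho$) with $\rho>0$. By Pythagoras' theorem, the immersed circle of center $q$ and radius $\rho$ is orthogonal to the dual circle at the end of each spoke, or passes through it if it is a point. Its other intersections with dual circles have angles larger than $\pi/2$.

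\begin{df}\label{df:pattern}
This circle is {\bf principal} if $q$ has at least three spokes. The principal and dual circles form a {\bf hyperideal circle pattern}. Its {\bf incidence graph} is the set of points with at least two spokes, with the centers of the principal circles as vertices. The intersection angle at an edge is that of the principal circles at its two ends, laid out in the plane along the edge.
\end{df}

This is the description by Delaunay circles given in \cite[Section 1.1]{Sch}, phrased so as to make sense when the circles are only immersed. The incidence graph is the weighted Voronoi graph, see \cite{BI,Lut}. The interstices of \cite[Definition 1.2]{Sch} are recovered in section 8.

\paragraph{Admissible domains.}
A \emph{chord} is an arc whose interior lies in an open face of $\Gamma$ and whose endpoints, which may coincide, are vertices.

\begin{df}
An open set $\Omega\neq\Sigma$ is {\bf polygonal} if its frontier is a finite union of edges and chords with disjoint interiors. It is an {\bf admissible domain} if moreover it is connected and contains a face. We write $m(\Omega)$ for the number of chords in $\partial\Omega$. An edge or chord of $\partial\Omega$ is counted twice if $\Omega$ lies on both of its sides.
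\end{df}

As in \cite{Dim}, we exclude $\Omega=\Sigma$, which is governed by condition (1) below.

\subsection{Main results}

Fix functions $\theta:E\to(0,\pi)$ and $\kappa:F\to(-\infty,2\pi)$. A pattern \emph{realizes} $(\Gamma,\theta,\kappa)$ if its incidence graph is $\Gamma$, its intersection angles are $\theta$, and the marked point in each face $f$ has cone angle $2\pi-\kappa(f)$. Realizations are considered up to isometries preserving the cells of $\Gamma$. For a polygonal set $\Omega$, put
\[
\delta(\Omega)=\sum_{e\subset\partial\Omega}\theta(e)-\bigl(2\chi(\Omega)-m(\Omega)\bigr)\pi+\sum_{f\subset\Omega}\kappa(f).
\]

\begin{thm}[Schlenker]\label{tm:e}
The data $(\Gamma,\theta,\kappa)$ have a Euclidean realization if and only if:
\begin{enumerate}
\item[(1)] $\sum_{f}\kappa(f)=2\pi\chi(\Sigma)$,
\item[(2)] $\delta(\Omega)\geq0$ when $\Omega$ is a face, and $\delta(\Omega)>0$ for every other admissible domain.
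\end{enumerate}
The realization is unique up to scaling.
\end{thm}

\begin{thm}[Schlenker]\label{tm:h}
The data $(\Gamma,\theta,\kappa)$ have a hyperbolic realization if and only if:
\begin{enumerate}
\item[(1)] $\sum_{f}\kappa(f)>2\pi\chi(\Sigma)$,
\item[(2)] $\delta(\Omega)\geq0$ when $\Omega$ is a face, and $\delta(\Omega)>0$ for every other admissible domain.
\end{enumerate}
The realization is unique.
\end{thm}

\section{Outline of the proof}

\paragraph{Equations for the radii.}
Join a point in each face of $\Gamma$ to the corners of that face. This gives a triangulation of $\Sigma$ with vertex set $I=V\sqcup F$, and with one triangle $(v,w,f)$ for each side $e=vw$ of each face $f$. Two elements of $I$ are \emph{neighbors} if an edge of this triangulation joins them.

A \emph{radius vector} is an $r\in[0,\infty)^I$ with $r_v>0$ for all $v\in V$. It determines a shape for each triangle $(v,w,f)$: the vertices $c_v,c_w,c_f$ are the centers of circles of radii $r_v,r_w,r_f$, the first two meeting at angle $\theta(e)$ and the third orthogonal to both. Let $a_i(r)$ be the sum of the angles at $c_i$. We call $r$ a \emph{solution} if
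\[
a_i(r)=\Theta_i\quad\text{for all }i\in I,\qquad\text{where }\ \Theta_v=2\pi,\quad\Theta_f=2\pi-\kappa(f).
\]

\begin{prop}\label{pr:dict}
Gluing the triangles gives a bijection from solutions to realizations of $(\Gamma,\theta,\kappa)$.
\end{prop}

\paragraph{Solving the equations.}
For $S\subset I$, let $L(S)$ be the sum over all triangles $(v,w,f)$ of
\[
\begin{cases}
\pi&\text{if at least two of the three vertices are in }S,\\
\theta(e)&\text{if only }f\text{ is in }S,\\
\pi/2&\text{if only }v,\text{ or only }w,\text{ is in }S,\\
0&\text{if no vertex is in }S.
\end{cases}
\]
Put $\Delta(S)=L(S)-\sum_{i\in S}\Theta_i$.

\begin{prop}\label{pr:solve}
A solution exists if and only if:
\begin{enumerate}
\item[(a)] $\Delta(I)=0$ (resp.\ $\Delta(I)>0$),
\item[(b)] $\Delta(\{f\})\geq0$ for every face $f$, and $\Delta(S)>0$ for every $S\neq I$ which meets $V$.
\end{enumerate}
It is unique up to scaling (resp.\ unique).
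\end{prop}

\begin{prop}\label{pr:count}
Conditions (a) and (b) together are equivalent to conditions (1) and (2).
\end{prop}

The two theorems follow at once from these three propositions. Proposition \ref{pr:dict} is proved in section 3, Proposition \ref{pr:solve} in sections 4 to 6, and Proposition \ref{pr:count} in section 7.

\section{Some plane geometry}

\subsection{One triangle}

Write $\sn t=\tn t=t$ (resp.\ $\sn t=\sinh t$ and $\tn t=\tanh t$). For an acute angle of a right triangle,
\[
\sin=\frac{\sn(\text{opposite})}{\sn(\text{hypotenuse})},\qquad
\cos=\frac{\tn(\text{adjacent})}{\tn(\text{hypotenuse})},\qquad
\tan=\frac{\tn(\text{opposite})}{\sn(\text{adjacent})}.
\]

To construct the triangle $(v,w,f)$, first draw a triangle $c_v\,p\,c_w$ with $|pc_v|=r_v$, $|pc_w|=r_w$ and angle $\theta(e)$ at $p$. Let $o$ be the foot of its altitude from $p$, and let $b=|op|>0$. Place $c_f$ on the ray from $o$ through $p$ so that
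\[
|oc_f|^2=b^2+r_f^2\qquad(\text{resp. }\cosh|oc_f|=\cosh b\cosh r_f).
\]
By Pythagoras' theorem, $\ell=|c_vc_f|$ is the hypotenuse of a right triangle with legs $r_v$ and $r_f$, and likewise for $w$. This is the required orthogonality. So the triangle exists, is non-degenerate, and depends continuously on the radius vector. If $r_f=0$, then $c_f=p$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[thick] (0,0)--(6,0)--(3.4,3)--cycle;
\draw (0,0)--(3.4,1.5)--(6,0);
\draw[dashed] (3.4,0)--(3.4,3);
\node[left] at (0,0) {$c_v$};
\node[right] at (6,0) {$c_w$};
\node[above] at (3.4,3) {$c_f$};
\node[above right] at (3.4,1.5) {$p$};
\node[below] at (3.4,0) {$o$};
\node[below] at (1.7,0) {$d$};
\node[right] at (3.4,0.6) {$b$};
\node at (2.4,1.28) {$r_v$};
\node at (4.5,0.62) {$r_w$};
\draw (0.9,0) arc (0:23.8:0.9);
\node at (1.13,0.22) {$\varphi$};
\draw (1.6,0) arc (0:41.4:1.6);
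\node at (1.53,0.98) {$\alpha$};
\draw (3.4,1.1) arc (270:203.8:0.4);
\node at (3.07,0.98) {$\eta$};
\draw (3.4,2.5) arc (270:221.4:0.5);
\node at (3.1,2.3) {$\psi$};
\end{tikzpicture}
\caption{The triangle $(v,w,f)$. When $\theta(e)<\pi/2$, the point $o$ can lie outside $[c_v,c_w]$.}
\end{figure}

We attach the following quantities to the end $v$ of the side $e$, adding a subscript $v$ when needed:
\begin{itemize}
\item $d$ is the signed distance from $c_v$ to $o$, positive towards $c_w$;
\item $\varphi,\alpha\in(0,\pi)$ are the angles at $c_v$ of the triangles $c_vpc_w$ and $c_vc_fc_w$;
\item $\eta,\psi\in(-\pi/2,\pi/2)$ are the angles $\angle c_vpo$ and $\angle c_vc_fo$, taken with the sign of $d$;
\item $\sigma\in[0,\pi/2)$ and $\tau\in(0,\pi/2]$ are the angles opposite to $r_f$ and to $r_v$ in the right triangle with these legs. If $r_f=0$, then $\sigma=0$ and $\tau=\pi/2$.
\end{itemize}
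Thus $\eta_v+\eta_w=\theta(e)$, and the angle of the triangle at $c_f$ is $\psi_v+\psi_w$. Moreover
\begin{equation}\label{eq:trig}
\cos\alpha=\frac{\tn r_v}{\tn\ell}\cdot\frac{\tn d}{\tn r_v}=\cos\sigma\cos\varphi,
\qquad
\sin\psi=\frac{\sn r_v}{\sn\ell}\cdot\frac{\sn d}{\sn r_v}=\sin\tau\sin\eta.
\end{equation}

\subsection{Convex corners}

The main idea is to group the angles by corners of $\Gamma$ instead of by triangles. A corner of $f$ at $v$ is covered by two triangles, which have the same $\sigma$ and $\tau$. We use primes for the other quantities of the second triangle. Put
\[
G(t;y,z)=\arcsin(ty)+\arcsin(tz),\qquad 0\leq t\leq1,\quad -1<y,z<1.
\]
By \eqref{eq:trig}, summing $\alpha+\alpha'$ and $\psi+\psi'$ over corners gives
\begin{equation}\label{eq:sums}
a_v=\sum_{\text{corners at }v}\bigl(\pi-G(\cos\sigma;\cos\varphi,\cos\varphi')\bigr),
\qquad
a_f=\sum_{\text{corners of }f}G(\sin\tau;\sin\eta,\sin\eta').
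\end{equation}
The derivative $\partial_t\arcsin(ty)=y/\sqrt{1-t^2y^2}$ is odd and strictly increasing in $y$. Hence
\begin{equation}\label{eq:mono}
G(t;y,z)\text{ is strictly increasing in }t\text{ whenever }y+z>0.
\end{equation}

Call a corner \emph{convex} if $d+d'>0$. By \eqref{eq:trig}, this is equivalent to each of
\[
\cos\varphi+\cos\varphi'>0,\qquad\sin\eta+\sin\eta'>0,\qquad\varphi+\varphi'<\pi,\qquad\alpha+\alpha'<\pi.
\]
So at a convex corner, \eqref{eq:mono} applies to both summands in \eqref{eq:sums}. A radius vector is \emph{convex} if all the corners are convex. This is an open condition.

\begin{lemma}\label{lm:convex}
Every solution is convex. It satisfies $\Theta_f\leq\sum_{e\subset\partial f}\theta(e)$ for each face $f$, with equality if and only if $r_f=0$.
\end{lemma}

\begin{proof}
At a convex corner, comparing $t=\cos\sigma$ with $t=1$ in \eqref{eq:mono} gives $\alpha+\alpha'\geq\varphi+\varphi'$. Suppose that a corner at $v$ is not convex, so that $\alpha+\alpha'\geq\pi$ and $\varphi+\varphi'\geq\pi$ there. The other corners at $v$ then have total angle at most $\pi$. There are at least two of them, so they are all convex. Their total angle is therefore at least $\varphi+\varphi'+2\varphi''>\pi$, where $\varphi''$ belongs to a third edge at $v$. This is a contradiction.

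Now comparing $t=\sin\tau$ with $t=1$ gives $a_f\leq\sum(\eta+\eta')=\sum_{e\subset\partial f}\theta(e)$. Equality holds exactly when $\tau=\pi/2$, that is, when $r_f=0$.
\end{proof}

\subsection{Solutions and circle patterns}

We now prove Proposition \ref{pr:dict}. The arguments are standard for Voronoi decompositions, compare \cite{BI,Lut}, and they are not used in sections 4 to 7.

\paragraph{Two observations.}
First, a spoke passes through no marked point before its end $c_f$. Otherwise the part after that point would be longer than $r_f$, and the part before it would have smaller power than the whole. So spokes are geodesics of the regular part of $\Sigma$.

Second, call \emph{power function} the power with respect to a circle of the model plane, read in an isometric chart. Along a geodesic it satisfies $P''=2$ (resp.\ $P''=P$). Let $Q$ be a function on $\Sigma$ which near each marked point is the power of the radial segment, and near every other point is the minimum of finitely many power functions. Let $g$ be a unit speed geodesic leaving $c_f$, and let $u(s)$ be $Q(g(s))$ minus the power of $g|_{[0,s]}$. Then $u$ vanishes for small $s$. It satisfies $u''=0$ (resp.\ $u''=u$), except at isolated points where $u'$ jumps down. Hence
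\begin{equation}\label{eq:u}
u\leq0,\ \text{ and once $u$ is negative it stays negative.}
\end{equation}

\paragraph{From a realization to a solution.}
An unmarked point has finitely many spokes, and by compactness the spokes of nearby points are close to them. So near that point $\Pi$ is a minimum of power functions, one for each spoke, and the edges of the incidence graph are geodesic. Apply \eqref{eq:u} to $Q=\Pi$ along a spoke. Since $u$ vanishes at both ends, it vanishes identically.

Suppose that an interior point of the spoke has a second spoke. Along the first spoke, the second power function is at least the first, with equality at that point. They solve the same differential equation, so they agree nearby. The set of such interior points is thus open and closed. It omits the points near $c_f$, so it is empty.

Each face is therefore star-shaped about a single marked point, and the spokes leaving an edge on one side sweep out a geodesic triangle $c_vc_wc_f$. The three circles at its vertices meet at angles $\theta(e),\pi/2,\pi/2$. So the radii form a solution, and gluing its triangles gives back the realization.

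\paragraph{From a solution to a realization.}
Glue the triangles of a solution. The resulting metric is smooth at each $c_v$ and has cone angle $\Theta_f$ at $c_f$. On each triangle $(v,w,f)$, let $Q$ be the power of the radial segment to $c_f$. At the point of $e$ at distance $t$ from $o$, its value is $t^2+b^2>0$ (resp.\ $\cosh t\cosh b>1$), from either side. So $Q$ is continuous, and the disk $D_f$ of radius $r_f$ is embedded in the open face $f$. In particular these disks are disjoint.

Near a point of $\Gamma$, the adjacent faces form sectors, each with its own power function. We claim that $Q$ is the minimum of these functions, and that each attains the minimum only on its own closed sector. Along an edge this holds because the two centers lie on opposite sides. At a vertex, the power functions become affine after subtracting a common function (resp.\ after dividing by a common positive function, in the Klein model). Then $Q$ becomes piecewise affine, with a strictly concave fold along each edge. So it is concave, with the sectors as its maximal affine pieces, and the claim follows.

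Since all corners are convex, a geodesic from $c_f$ leaves its closed sector where it first meets $\Gamma$. By \eqref{eq:u}, its power exceeds $Q$ from then on. So $\Pi=Q$, and the spokes are exactly the radial segments. There is one spoke at a point of an open face, there are two at a point of an open edge, and there are $\deg v\geq3$ at $c_v$. The incidence graph is thus $\Gamma$. The principal circle at $c_v$ has radius $r_v$, so the intersection angles are $\theta$. This proves Proposition \ref{pr:dict}.

\section{Rigidity}

\subsection{Two lemmas on triangles}

The \emph{coordinate} of a length $r$ is $x=r$ (resp.\ $x=\tanh(r/2)$), as is usual for circle packings, see \cite{CL}. Fix an angle in $(0,\pi)$, and consider the triangle in which it is enclosed by sides of coordinates $x>0$ and $y\geq0$. Let $\Phi(x,y)$ be the angle opposite to the second side.

\begin{lemma}\label{lm:scale}
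If $0<\lambda\leq1$ and $\tilde y\geq\lambda y$, then $\Phi(\lambda x,\tilde y)\geq\Phi(x,y)$. The inequality is strict if $\tilde y>\lambda y$. In the hyperbolic case it is also strict if $\lambda<1$ and $y>0$.
\end{lemma}

\begin{proof}
Clearly $\Phi$ is strictly increasing in $y$, and the Euclidean $\Phi$ is invariant under scaling. In the hyperbolic case, put the fixed angle at the center of the Poincar\'e disk. The other two vertices are at Euclidean distances $x$ and $y$ from the center. The third side is a circular arc, which meets its chord at equal angles at both ends. By the Gauss--Bonnet formula, it follows that
\[
\Phi=\Phi_{\rm Euclidean}-\tfrac12\,\text{area}.
\]
Multiplying $x$ and $y$ by $\lambda<1$ preserves the first term and decreases the area.
\end{proof}

The next lemma expresses the angle at $c_f$ as a maximum over the ways of splitting $\theta(e)$.

\begin{lemma}\label{lm:max}
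Consider a triangle $(v,w,f)$ with $r_f>0$. If $y,z\in(-\pi/2,\pi/2)$ and $y+z=\theta(e)$, then
\[
\arcsin(\sin\tau_v\sin y)+\arcsin(\sin\tau_w\sin z)\leq\psi_v+\psi_w.
\]
\end{lemma}

\begin{proof}
Equality holds at $y=\eta_v$, by \eqref{eq:trig}. With $z=\theta(e)-y$, the derivative of the left side is
\[
H(\tan\tau_v\cos y)-H(\tan\tau_w\cos z),\qquad\text{where }H(t)=t/\sqrt{1+t^2}.
\]
It vanishes at $y=\eta_v$, because
\[
\tan\tau_v\cos\eta_v=\frac{\tn r_v}{\sn r_f}\cdot\frac{\tn b}{\tn r_v}=\frac{\tn b}{\sn r_f}=\tan\tau_w\cos\eta_w.
\]
The function $H$ is increasing, and so is $\cos z/\cos y=\cos\theta(e)+\sin\theta(e)\tan y$. Hence the derivative is positive for $y<\eta_v$ and negative for $y>\eta_v$.
\end{proof}

\subsection{The comparison principle}

\begin{prop}\label{pr:compare}
Let $r$ be a convex radius vector and $\tilde r$ any radius vector, with coordinates $x$ and $\tilde x$. Let $i\in I$ and $0<\lambda\leq1$ satisfy
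\[
\tilde x_i=\lambda x_i>0,\qquad\tilde x_j\geq\lambda x_j\ \text{ for every neighbor $j$ of $i$}.
\]
Then $a_i(\tilde r)\geq a_i(r)$. The inequality is strict if $\tilde x_j>\lambda x_j$ for some neighbor $j$. In the hyperbolic case it is also strict if $\lambda<1$.
\end{prop}

\begin{proof}
Suppose first that $i$ is a vertex. Lemma \ref{lm:scale} gives $\tilde\sigma\geq\sigma$, $\tilde\varphi\geq\varphi$ and $\tilde\varphi'\geq\varphi'$ at each of its corners. Therefore
\[
G(\cos\sigma;\cos\varphi,\cos\varphi')\geq G(\cos\tilde\sigma;\cos\varphi,\cos\varphi')\geq G(\cos\tilde\sigma;\cos\tilde\varphi,\cos\tilde\varphi').
\]
The first step is \eqref{eq:mono}, and the second holds because $\arcsin$ is increasing. We conclude by \eqref{eq:sums}.

Suppose now that $i$ is a face $f$. Lemma \ref{lm:scale} gives $\tilde\tau\geq\tau$ at each of its corners. We use \eqref{eq:mono}, regroup the terms by sides, and apply Lemma \ref{lm:max} to $\tilde r$ with $(y,z)=(\eta_v,\eta_w)$:
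\begin{align*}
a_f(r)&\leq\sum_{\text{corners of }f}G(\sin\tilde\tau;\sin\eta,\sin\eta')\\
&=\sum_{\text{sides }vw\text{ of }f}\bigl(\arcsin(\sin\tilde\tau_v\sin\eta_v)+\arcsin(\sin\tilde\tau_w\sin\eta_w)\bigr)\ \leq\ a_f(\tilde r).
\end{align*}

Under either additional hypothesis, one of the inequalities given by Lemma \ref{lm:scale} is strict, and then so is the conclusion.
\end{proof}

\subsection{Uniqueness}

Let $r\neq\tilde r$ be solutions. By Lemma \ref{lm:convex}, both are convex and they have the same support $J\supset V$. After exchanging them if necessary, $\lambda=\min_{j\in J}\tilde x_j/x_j$ lies in $(0,1)$. Let $i$ attain this minimum. Proposition \ref{pr:compare} applies at $i$, while $a_i(\tilde r)=a_i(r)$. In the hyperbolic case this is a contradiction. In the Euclidean case it shows that all neighbors of $i$ in $J$ attain the minimum too. Since $\Gamma$ is connected, it follows that $\tilde r=\lambda r$.

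\section{Necessary conditions}

\paragraph{Collapsing circles.}
The following computation, due to Thurston, explains the definition of $L$.

\begin{lemma}\label{lm:limit}
Let radius vectors $r^n$ converge to $r\in[0,\infty)^I$, and let $S=\{i:r_i=0\}$. Then $\sum_{i\in S}a_i(r^n)\to L(S)$.
\end{lemma}

\begin{proof}
Consider one triangle. If exactly one vertex is in $S$, it tends to an intersection point of the other two circles. So its angle tends to their intersection angle, which is $\theta(e)$ or $\pi/2$. If exactly two vertices are in $S$, the side between them tends to $0$ while the other sides have a positive limit. Then the third angle and the area tend to $0$, so the sum of the two angles tends to $\pi$. If all three vertices are in $S$, the area tends to $0$ and the sum of the three angles tends to $\pi$.
\end{proof}

\paragraph{Conditions (a) and (b) are necessary.}
Let $r$ be a solution. Condition (a) holds because the angles of a triangle add up to $\pi$ (resp.\ to less than $\pi$). Lemma \ref{lm:convex} gives $\Delta(\{f\})\geq0$.

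Let $S\neq I$ meet $V$. Since $\Gamma$ is connected, some $v\in S\cap V$ has a neighbor outside $S$. Multiply the coordinates of $r$ on $S$ by a common factor slightly less than $1$, and increase the other coordinates slightly, so that the resulting vector $r'$ is still convex. Then let $r^\lambda$ be obtained from $r'$ by multiplying the coordinates on $S$ by $\lambda\in(0,1)$. For $i\in S$ we have
\[
\Theta_i=a_i(r)\leq a_i(r')\leq a_i(r^\lambda).
\]
If $r_i>0$ this is Proposition \ref{pr:compare}. If $r_i=0$, then $i$ is a face and all three angle sums equal $\sum_{e\subset\partial i}\theta(e)$. The first inequality is strict for $i=v$. Summing over $S$ and letting $\lambda\to0$, we obtain from Lemma \ref{lm:limit}
\[
\sum_{i\in S}\Theta_i<\sum_{i\in S}a_i(r')\leq L(S).
\]

\section{Compactness and existence}

We now assume (a) and (b), and construct a solution.

\paragraph{An upper bound.}
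In the Euclidean case put $R=1$. In the hyperbolic case, the cotangent formula gives
\[
\sin\theta(e)\cot\varphi_v=\sinh r_v\coth r_w-\cos\theta(e)\cosh r_v\geq\sinh r_v-\cos\theta(e)\cosh r_v.
\]
We also have $\tan\sigma\leq1/\sinh r_v$ and $\tan\tau\leq1/\sinh r_f$. By \eqref{eq:trig}, $a_i(r)\to0$ as $r_i\to\infty$, uniformly in the other radii. Choose $R$ so that, for every $i$, $r_i=R$ implies $a_i(r)<\Theta_i$.

\paragraph{A fixed point.}
For $0<\epsilon<R$, map the cube $[\epsilon,R]^I$ to itself by replacing each $r_i$ with the point of $[\epsilon,R]$ nearest to $r_i+a_i(r)-\Theta_i$. By Brouwer's theorem this continuous map has a fixed point $r^\epsilon$. It satisfies
\begin{equation}\label{eq:fix}
a_i(r^\epsilon)>\Theta_i\ \Longrightarrow\ r_i^\epsilon=R,
\qquad\quad
a_i(r^\epsilon)<\Theta_i\ \Longrightarrow\ r_i^\epsilon=\epsilon.
\end{equation}
In the hyperbolic case, the choice of $R$ then gives $a_i(r^\epsilon)\leq\Theta_i$ for all $i$. In the Euclidean case, (a) says that $\sum a_i=\sum\Theta_i$ identically. So either $r^\epsilon$ is a solution, or one of its entries equals $R$. We may assume that the latter holds for every $\epsilon$.

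\paragraph{The limit.}
Take a sequence $\epsilon\to0$ along which $r^\epsilon$ converges to some $r\in[0,R]^I$, and let $S=\{i:r_i=0\}$. By \eqref{eq:fix}, eventually $a_i(r^\epsilon)\leq\Theta_i$ for $i\in S$ and $a_i(r^\epsilon)\geq\Theta_i$ for $i\notin S$. So Lemma \ref{lm:limit} gives $\Delta(S)\leq0$. Moreover $S\neq I$, because some entry of $r$ equals $R$ (resp.\ because $\Delta(I)>0$).

By (b), $S$ contains no vertex. Hence $r$ is a radius vector, and $a_i(r^\epsilon)\to a_i(r)$ for all $i$. For $f\in S$ we have $a_f(r)=\sum_{e\subset\partial f}\theta(e)\geq\Theta_f$, again by (b). Thus $a_i(r)\geq\Theta_i$ for every $i\in I$. All these are equalities, because $\sum a_i=\sum\Theta_i$ (resp.\ because $a_i(r^\epsilon)\leq\Theta_i$). So $r$ is a solution, and the proof of Proposition \ref{pr:solve} is complete.

\section{Proofs of the main results}

It remains to prove Proposition \ref{pr:count}. There are $2|E|$ triangles, so
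\[
\Delta(I)=2\pi|E|-2\pi|V|-\sum_f\bigl(2\pi-\kappa(f)\bigr)=\sum_f\kappa(f)-2\pi\chi(\Sigma).
\]
Hence (a) is the same as (1). We assume it from now on, and compare (b) with (2).

\subsection{Counting cells}

For $S\subset I$, write $A=S\cap V$ and $B=S\cap F$. Give a side $e$ of a face $f$ the weight $\pi$ if it has an endpoint in $A$, and $\theta(e)$ otherwise. Let $W_A(f)$ be the total weight of the sides of $f$. Let $n(S)$ be the number of corners whose vertex is in $A$ and whose face is not in $B$. Grouping the triangles by faces gives
\begin{equation}\label{eq:Delta}
\Delta(S)=\sum_{f\in B}\bigl(W_A(f)-\Theta_f\bigr)+\pi n(S)-2\pi|A|.
\end{equation}

Let $\Omega$ be polygonal, and let $S_\Omega=A\sqcup B$ consist of the vertices and faces contained in it. Then $\Omega$ is the disjoint union of these cells, a number $k$ of open edges, and a number $N$ of \emph{pieces}, which are open disks cut out of the other faces by the chords. So
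\[
\chi(\Omega)=|A|-k+|B|+N.
\]
Let $P$ be a face or a piece in $\Omega$. Give a side of $P$ the weight $\pi$ if it is a chord or an edge in $\Omega$, and $\theta(e)$ if it is an edge $e$ of $\partial\Omega$. Let $W(P)$ be the total weight. Then
\[
\sum_PW(P)=\sum_{e\subset\partial\Omega}\theta(e)+\pi m(\Omega)+2\pi k.
\]
Finally, let $n(P)$ be the number of corners of a piece $P$ at vertices of $A$. These numbers add up to $n(S_\Omega)$. Combining the last three displayed formulas, we get
\begin{equation}\label{eq:diff}
\delta(\Omega)-\Delta(S_\Omega)=\sum_{f\in B}\bigl(W(f)-W_A(f)\bigr)+\sum_{\text{pieces }P}\bigl(W(P)-\pi(n(P)+2)\bigr).
\end{equation}

\subsection{Equivalence of the conditions}

\paragraph{Condition (b) implies (2).}
Let $\Omega$ be admissible. We check that each term on the right of \eqref{eq:diff} is non-negative. An edge with an endpoint in $A$ lies in $\Omega$, so $W(f)\geq W_A(f)$.

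A piece $P$ has at least one chord among its sides, so it suffices to find $n(P)+1$ sides which are edges in $\Omega$. If $n(P)\geq1$, go around $P$ starting from a chord, whose endpoints are not in $A$. Take the side before the first corner in $A$, and the side after each corner in $A$. If $n(P)=0$, some side of $P$ lies in $\Omega$, because $\Omega$ is connected and $\Omega\neq P$.

So $\delta(\Omega)\geq\Delta(S_\Omega)$. We have $S_\Omega\neq I$, because $\partial\Omega$ contains a vertex. If $A\neq\emptyset$, then (b) gives $\delta(\Omega)>0$. If $A=\emptyset$, then $\Delta(S_\Omega)=\sum_{f\in B}\Delta(\{f\})\geq0$. If in addition $\Omega$ is not a face, then by connectedness some $f\in B$ has a side in $\Omega$. For this face $W(f)>W_A(f)$, so again $\delta(\Omega)>0$.

\paragraph{Condition (2) implies (b).}
For a face $f$ we have $\Delta(\{f\})=\delta(f)\geq0$. Suppose that $\Delta(S)\leq0$ for some $S\neq I$ meeting $V$, and take $S$ maximal with these properties. Then every $i\notin S$ has a neighbor outside $S$. Otherwise adding $i$ to $S$ would leave $L$ unchanged and make $\Delta$ negative, contradicting either maximality or (a). In particular, each face $f\notin B$ has a corner not in $A$.

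Let $\Omega$ be the union of the vertices in $A$, the open faces in $B$, the open edges with an endpoint in $A$, and the following pieces. In each face $f\notin B$, take each maximal run of consecutive corners in $A$, and cut it off by a chord joining the corners just before and just after it. We draw these chords with disjoint interiors. The set $\Omega$ is open, and $S_\Omega=S$.

No vertex $v\notin A$ has a punctured neighborhood contained in $\Omega$. Indeed, all edges at $v$ would then lead to $A$, and no chord would end at $v$, so all faces at $v$ would be in $B$. Then $v$ would have no neighbor outside $S$. Hence the components $\Omega_j$ of $\Omega$ have no isolated frontier points, and they are polygonal, as is $\Omega$.

By construction, all terms on the right of \eqref{eq:diff} vanish, for $\Omega$ and for each $\Omega_j$. Thus
\[
\Delta(S)=\delta(\Omega)=\sum_j\delta(\Omega_j).
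\]
If $\Omega_j$ contains no face, \eqref{eq:Delta} gives $\delta(\Omega_j)=\sum_{v\in\Omega_j}(\deg v-2)\pi>0$. Otherwise $\Omega_j$ is admissible, so $\delta(\Omega_j)\geq0$, with strict inequality if it contains a vertex. Since $A\neq\emptyset$, we get $\Delta(S)>0$, a contradiction.

This proves Proposition \ref{pr:count}, and with it Theorems \ref{tm:e} and \ref{tm:h}. \qed

\section{Remarks}

\paragraph{Interstices.}
In \cite[Definition 1.2]{Sch} the dual circles are attached to the \emph{interstices}, the components of the complement of the open principal disks. These can be read off from Definition \ref{df:pattern} as follows.

The ends of the spokes of $c_v$ span a convex polygon $P_v$, and these Delaunay polygons tile $\Sigma$ dually to $\Gamma$ \cite{BI,Lut}. Consider the function equal on each $P_v$ to the power with respect to the principal circle $C_v$. Near a common side of two polygons it is the smaller of the two powers, because $\theta>0$. The argument for \eqref{eq:u}, started at a point of $P_w$ inside $C_w$, shows that this function is at most the power with respect to $C_w$ throughout the open disk of $C_w$. So a point of $P_v$ lies in some open principal disk only if it lies inside $C_v$.

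The rest of $P_v$ consists of one curvilinear triangle at each vertex $c_f$, contained in $D_f$. These triangles fit together into one interstice for each face. It is a disk if $r_f>0$ and a point if $r_f=0$. By Lemma \ref{lm:convex}, the second case occurs exactly when $\delta(f)=0$.

\paragraph{Singularities at the principal centers.}
In sections 3.1, 3.2 and 4 to 6, the value of $\Theta_v$ matters only in Lemma \ref{lm:convex}, which needs $\Theta_v\leq2\pi$. So Proposition \ref{pr:solve} holds for arbitrary angles $\Theta_v\in(0,2\pi]$ at the centers of the principal circles. The possibility of such singularities is raised in \cite[Section 1.2]{Sch}.

\paragraph{Related statements.}
The results of \cite{Sch} on surfaces with boundary are deduced there from the two theorems above by doubling, and we have not repeated that step. We have also left aside the limiting case $\theta(e)=\pi$, which is outside Schlenker's statements and is treated in \cite{Dim}.

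\begin{thebibliography}{BrS93}

\bibitem[BB02]{BB} X.~Bao and F.~Bonahon. Hyperideal polyhedra in hyperbolic 3-space. \emph{Bull. Soc. Math. France} 130 (2002), 457--491.

\bibitem[BI08]{BI} A.~I.~Bobenko and I.~Izmestiev. Alexandrov's theorem, weighted Delaunay triangulations, and mixed volumes. \emph{Ann. Inst. Fourier} 58 (2008), 447--505.

\bibitem[BS04]{BS} A.~I.~Bobenko and B.~A.~Springborn. Variational principles for circle patterns and Koebe's theorem. \emph{Trans. Amer. Math. Soc.} 356 (2004), 659--689.

\bibitem[BrS93]{BrS} G.~R.~Brightwell and E.~R.~Scheinerman. Representations of planar graphs. \emph{SIAM J. Discrete Math.} 6 (1993), 214--229.

\bibitem[CL03]{CL} B.~Chow and F.~Luo. Combinatorial Ricci flows on surfaces. \emph{J. Differential Geom.} 63 (2003), 97--129.

\bibitem[Dim15]{Dim} N.~Dimitrov. Hyper-ideal circle patterns with cone singularities. \emph{Results Math.} 68 (2015). arXiv:1406.6741.

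\bibitem[Gli11]{Gli} D.~Glickenstein. Discrete conformal variations and scalar curvature on piecewise flat two- and three-dimensional manifolds. \emph{J. Differential Geom.} 87 (2011).

\bibitem[Lut23]{Lut} C.~O.~R.~Lutz. Canonical tessellations of decorated hyperbolic surfaces. \emph{Geom. Dedicata} 217 (2023). arXiv:2206.13461.

\bibitem[Moh97]{Moh} B.~Mohar. Circle packings of maps in polynomial time. \emph{European J. Combin.} 18 (1997), 785--805.

\bibitem[Riv94]{Riv} I.~Rivin. Euclidean structures on simplicial surfaces and hyperbolic volume. \emph{Ann. of Math.} 139 (1994), 553--580.

\bibitem[Sch08]{Sch} J.-M.~Schlenker. Circle patterns on singular surfaces. \emph{Discrete Comput. Geom.} 40 (2008), 47--102. Numbering as in arXiv:math/0601531.

\bibitem[Spr08]{Spr} B.~A.~Springborn. A variational principle for weighted Delaunay triangulations and hyperideal polyhedra. \emph{J. Differential Geom.} 78 (2008), 333--367.

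\bibitem[Thu80]{Thu} W.~P.~Thurston. \emph{The geometry and topology of three-manifolds}. Lecture notes, Princeton University, 1980.

\bibitem[Zho17]{Zho} Z.~Zhou. Circle patterns with obtuse exterior intersection angles. arXiv:1703.01768.

\end{thebibliography}

\end{document}
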